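# A short proof of the Ebsen–Schacht theorem on homomorphism thresholds of odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebsen and Schacht proved that, for every $k\ge3$, the homomorphism threshold of $C_{2k-1}$ is at most $1/(2k-1)$ and that of $\{C_3,C_5,\dots,C_{2k-1}\}$ equals $1/(2k-1)$. We give a short, self-contained proof of the whole theorem, using only greedy choices and counting. One further lemma shows that, for fixed $k$ and minimum degree at least $(1/(2k-1)+\varepsilon)n$, the homomorphic image can be taken to have order polynomial in $1/\varepsilon$. The original bound was a tower of exponentials.

## 1. Introduction

Graphs are finite, and simple unless stated otherwise. We write $G\to H$ if there is a homomorphism from $G$ to $H$. The *homomorphism threshold* $\delta_{\rm hom}(\mathcal F)$ of a family $\mathcal F$ is the infimum of all $\alpha\in[0,1]$ with the following property: there is an $\mathcal F$-free graph $H$ such that $G\to H$ for every $\mathcal F$-free graph $G$ with $\delta(G)\ge\alpha|V(G)|$.

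Throughout, $\ell=2k-1\ge5$ is odd and $\mathscr C_\ell=\{C_3,C_5,\dots,C_\ell\}$.

**Theorem 1** (Ebsen and Schacht [2]). *For every odd $\ell\ge5$,*
$$\text{(i)}\quad \delta_{\rm hom}(C_\ell)\le \frac1\ell,\qquad\qquad \text{(ii)}\quad \delta_{\rm hom}(\mathscr C_\ell)=\frac1\ell .$$

### Previous work

Łuczak [8] proved the corresponding result for triangles, and Letzter and Snyder [7] proved the case $\ell=5$, with explicit targets.

The proof in [2] first uses a case analysis to exclude certain odd cycles and pairs of odd cycles. It then builds a partition from a random sample and refines it $2k$ times. Walks in the quotient are lifted to $G$ and converted to paths. Finally, cycles of length $\ell$ and shorter odd cycles are excluded by separate arguments. The order of the quotient is bounded by a $2(k+1)$-fold iterated exponential.

Part (i) has since been strengthened in two ways. Huang, Liu, Rong and Xu [6] used VC-dimension to show that maximal $C_\ell$-free graphs with minimum degree at least $(1/\ell+\varepsilon)n$ are blowups of bounded graphs, again with a tower-type bound. Wang, Wang and Xu [12] proved
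$$\delta_{\rm hom}(C_\ell)\le \frac{2(\ell-1)}{2\ell(\ell-1)+1}<\frac1\ell,$$
with target $K_{\ell-1}$. The opening steps of their proof already give (i): they prove a codegree lemma, use it to show that the edges in short odd cycles can be deleted at small cost, and colour using disjoint neighbourhoods in the remaining graph. In the other direction, Sankar [9] proved $\delta_{\rm hom}(C_\ell)>0$.

For the upper bound in (ii) with general $\ell$, I know of no earlier proof other than that of [2]. See [5] for a recent survey.

### What is new

We prove Theorem 1 in the following explicit form.

**Theorem 2.** *Let $\ell\ge5$ be odd and let $\varepsilon>0$.*

**(a)** *Every $C_\ell$-free $n$-vertex graph $G$ with $\delta(G)\ge n/\ell+\ell^3$ satisfies $G\to K_{\ell-1}$.*

**(b)** *Every $\mathscr C_\ell$-free $n$-vertex graph $G$ with $\delta(G)\ge(1/\ell+\varepsilon)n$ has a homomorphism to a $\mathscr C_\ell$-free graph with at most $(1+2/\varepsilon)^{2\ell/\varepsilon}$ vertices.*

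**(c)** *There are arbitrarily large $\mathscr C_\ell$-free graphs $G$ with $\delta(G)>|V(G)|/\ell$ all of whose homomorphisms to $\mathscr C_\ell$-free graphs are injective.*

*Theorem 2 implies Theorem 1.* Cycles are connected, so for the upper bounds it suffices to give each $G$ a permitted target of order bounded in terms of $\ell$ and $\varepsilon$. The disjoint union of these finitely many targets then serves for all $G$.

For (i), let $\delta(G)\ge(1/\ell+\varepsilon)n$. If $n\ge\ell^3/\varepsilon$, then (a) gives the target $K_{\ell-1}$, which has too few vertices to contain $C_\ell$. Otherwise $G$ is its own target. Parts (b) and (c) give the two inequalities in (ii). ∎

The main simplification is in (b). The random sample is replaced by a greedy choice. The iterated refinement and the lifting arguments are replaced by a single quotient, defined by taking maxima along walks (Lemma 4). One count then excludes loops and all short odd cycles at once. The rounded degrees and the idea of this count come from [2].

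In (a), the target $K_{\ell-1}$ and the colouring scheme are as in [12], and the scheme is in the spirit of Thomassen [11]. By using almost disjoint neighbourhoods we avoid the edge-deletion stage of [12], and never examine shorter odd cycles. The way we close a path to a cycle follows [2, Lemma 3.1].

In (c), the graphs are the generalised Andrásfai graphs used in [2]. We obtain both their odd girth and the injectivity from one calculation.

Sections 2–4 contain the entire proof, and use no result from the literature. Section 5, which is not needed for Theorem 1, adds the following improvement.

**Theorem 3.** *In Theorem 2(b), the exponent $2\ell/\varepsilon$ can be replaced by $\ell\cdot3^{\ell^2}$.*

Ebsen and Schacht [2, Section 6] suggested that a bound polynomial in $1/\varepsilon$ and $k$ might hold. Theorem 3 gives the polynomial dependence on $1/\varepsilon$ for each fixed $k$, though not the dependence on $k$. To my knowledge it is new for $k\ge4$.

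### Walks

A *$j$-walk* is a walk with $j$ edges. A walk of positive length can be lengthened by $2$ without changing its ends, and a closed odd walk contains a loop or an odd cycle. Hence, for graphs with loops allowed, the following are equivalent:

- the graph is loopless and $\mathscr C_\ell$-free;
- it has no closed odd walk of length at most $\ell$;
- it has no closed $\ell$-walk.

## 2. One forbidden cycle: proof of Theorem 2(a)

Call vertices $u,v$ *close* if $|N(u)\cap N(v)|\ge2\ell^2$. Every vertex is close to itself. Let $X$ be a maximal set in which no two distinct vertices are close. Then $|X|\le\ell-1$, since the neighbourhoods of $\ell$ members of $X$ would cover at least
$$\ell\Big(\frac n\ell+\ell^3\Big)-\binom\ell2\,2\ell^2>n$$
vertices. By maximality, we can colour each vertex by a member of $X$ close to it. We show that this colouring is proper.

Suppose that adjacent vertices $u,v$ are both close to $x$. Then there is a path $P$ of length $p\in\{1,3\}$ whose ends are close. Indeed, if $x\in\{u,v\}$, take $P=uv$. Otherwise take $P=xwuv$, where $w\ne v$ is a common neighbour of $x$ and $u$.

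Let $A$ be a set of $\ell^2$ common neighbours of the ends of $P$, none on $P$, and let $B=V(G)\setminus(A\cup V(P))$. Each vertex of $A$ has at least $\delta(G)-\ell^2-4\ge n/\ell$ neighbours in $B$. So the bipartite graph between $A$ and $B$ has at least $\ell n$ edges. Repeatedly deleting its vertices of degree less than $\ell$ removes fewer than $\ell n$ edges, and therefore leaves a nonempty subgraph of minimum degree at least $\ell$.

In this subgraph, start at a vertex of $A$ and greedily build a path of length $\ell-2-p\ge0$. This length is even, so the path ends in $A$. Joining its ends to the ends of $P$ gives a cycle of length $\ell$, a contradiction. ∎

## 3. Large odd girth: proof of Theorem 2(b)

Given a partition of $V(G)$, write $[v]$ for the class of $v$. The *quotient* $H$ has the classes as its vertices, and an edge $[u][v]$, possibly a loop, for each edge $uv$ of $G$. Thus $G\to H$.

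**Lemma 4.** *Let $G$ have no isolated vertices, and let $f_1,\dots,f_m$ be real functions on $V(G)$, each taking at most $s$ values. Then $G$ has a quotient $H$ with at most $s^{\ell m}$ vertices and the following property. If $j<\ell$ and $H$ has a $j$-walk from $[u]$ to $[v]$, then for each $i$ there is a $j$-walk in $G$ from $u$ to some vertex $w$ with $f_i(w)\ge f_i(v)$.*

*Proof.* For $1\le i\le m$ and $0\le j<\ell$, put
$$M_{i,j}(u)=\max\{f_i(w): G\text{ has a $j$-walk from $u$ to $w$}\}.$$
Place two vertices in the same class if they agree on all these $\ell m$ numbers. There are at most $s^{\ell m}$ classes.

If $xy$ is an edge of $G$ and $1\le j<\ell$, then $M_{i,j}(x)\ge M_{i,j-1}(y)$. Both sides depend only on the classes, so this inequality holds whenever $[x][y]$ is an edge of $H$. Applying it along the given walk yields $M_{i,j}(u)\ge M_{i,0}(v)=f_i(v)$. ∎

Now let $G$ be as in Theorem 2(b).

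**Step 1: greedy sets.** As long as some vertex has at least $\varepsilon n/2$ neighbours outside the sets chosen so far, take these neighbours as the next set. This gives disjoint nonempty sets $Q_1,\dots,Q_m$, with $m\le2/\varepsilon$, such that:

- **(Q1)** every vertex has fewer than $\varepsilon n/2$ neighbours outside $Q_1\cup\dots\cup Q_m$;
- **(Q2)** no odd walk of length at most $\ell-2$ has both ends in the same $Q_i$.

Property (Q2) holds because the vertices of $Q_i$ have a common neighbour, which would complete a closed odd walk of length at most $\ell$.

**Step 2: the target.** Let $f_i(v)$ be $|N(v)\cap Q_i|$ rounded down to a multiple of $\varepsilon|Q_i|/2$. Each $f_i$ takes at most $1+2/\varepsilon$ values. For each $v$, rounding loses at most $\varepsilon n/2$ in total, so (Q1) gives
$$\sum_{i=1}^m f_i(v)>\deg(v)-\varepsilon n\ge \frac n\ell. \tag{1}$$
Let $H$ be the quotient given by Lemma 4. It has at most $(1+2/\varepsilon)^{\ell m}$ vertices. It remains to show that $H$ has no closed $\ell$-walk.

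**Step 3: the count.** Suppose that $([v_a])_{a\in\mathbb Z_\ell}$ is a closed $\ell$-walk in $H$. We claim that
$$\sum_{a\in\mathbb Z_\ell}f_i(v_a)\le|Q_i|\qquad\text{for every } i. \tag{2}$$
This will be a contradiction, since $\sum_{a}\sum_i f_i(v_a)$ is greater than $n$ by (1) and at most $n$ by (2).

Fix $i$, and call a position $a\in\mathbb Z_\ell$ *active* if $f_i(v_a)>0$. If at most one position is active, (2) is clear.

Let $a,b$ be any two distinct active positions. One of the two arcs of the closed walk between them has odd length $j\le\ell-2$. By Lemma 4, $G$ has a $j$-walk from $v_a$ to some $w$ with $f_i(w)\ge f_i(v_b)>0$. The vertices $v_a$ and $w$ have no common neighbour, since that would give a closed odd walk of length $j+2\le\ell$. Hence
$$f_i(v_a)+f_i(v_b)\le|N(v_a)\cap Q_i|+|N(w)\cap Q_i|\le|Q_i|. \tag{3}$$
Also, $v_a$ and $w$ each have a neighbour in $Q_i$, so some $(j+2)$-walk has both ends in $Q_i$. By (Q2) we must have $j=\ell-2$, that is,
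$$a-b\equiv\pm2\pmod\ell .$$
Three active positions would therefore have the form $a-2,\,a,\,a+2$, with $4\equiv\pm2\pmod\ell$. This is impossible for odd $\ell\ge5$. So only two positions are active, and (3) gives (2). ∎

## 4. The lower bound: proof of Theorem 2(c)

For $t\ge1$, let $n=t\ell+2$ and
$$S=\{1+s\ell:0\le s\le t\}\subseteq\mathbb Z_n\setminus\{0\}.$$
Since $n-(1+s\ell)=1+(t-s)\ell$, we have $S=-S$. Let $G$ be the graph on $\mathbb Z_n$ in which $x,y$ are adjacent when $x-y\in S$. It is regular of degree $t+1>n/\ell$.

The sums of $\ell$ elements of $S$, with repetition allowed, are the residues $\ell(1+s_1+\dots+s_\ell)$ with $0\le s_1,\dots,s_\ell\le t$. These are
$$\ell,\ 2\ell,\ \dots,\ (n-1)\ell .$$
As $\gcd(\ell,n)=\gcd(\ell,2)=1$, they are exactly the nonzero residues modulo $n$. So *two vertices of $G$ are joined by an $\ell$-walk if and only if they are distinct.*

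In particular, $G$ has no closed $\ell$-walk, and any homomorphism that identifies two vertices creates one in its target. ∎

This completes the proof of Theorems 1 and 2.

## 5. A polynomial bound: proof of Theorem 3

Steps 2 and 3 of Section 3 work for any disjoint nonempty sets $Q_1,\dots,Q_m$ satisfying (Q1) and (Q2), and give a target of order at most $(1+2/\varepsilon)^{\ell m}$. A partition of $V(G)$ satisfies (Q1) automatically. Theorem 3 therefore follows from the next lemma. (For $\ell=5$, the existence of such a bounded partition also follows from [1].)

**Lemma 5.** *If $G$ is a $\mathscr C_\ell$-free $n$-vertex graph with $\delta(G)>n/\ell$, then $V(G)$ has a partition into at most $3^{\ell^2}$ sets satisfying (Q2).*

*Proof.* Let $X$ be a set of vertices with pairwise disjoint neighbourhoods, of maximum size. Then $|X|\le\ell-1$, and for every vertex $v$ the set
$$T(v)=\{x\in X:N(x)\cap N(v)\ne\emptyset\}$$
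is nonempty. For $x\in X$ define
$$g_x(v)=\begin{cases}2&\text{if }T(v)=\{x\},\\ 1&\text{if }x\in T(v)\text{ and }|T(v)|\ge2,\\ 0&\text{if }x\notin T(v).\end{cases}$$
Thus $\sum_{x\in X}g_x(v)\ge2$ for every $v$.

Apply Lemma 4 to the functions $g_x$. The quotient has at most $3^{\ell^2}$ vertices, and its classes satisfy (Q2) provided it has no closed $(\ell-2)$-walk. Suppose that $([v_a])_{a\in\mathbb Z_{\ell-2}}$ is such a walk, and fix $x\in X$.

*At most one position $a$ has $g_x(v_a)>0$.* Two such positions would be joined by an arc of odd length $j\le\ell-4$. Lemma 4 would then give a $j$-walk in $G$, each end of which has a common neighbour with $x$. This extends to a closed odd walk of length $j+4\le\ell$, which is impossible.

*No position $a$ has $g_x(v_a)=2$.* Otherwise Lemma 4, applied to the whole closed walk, gives an $(\ell-2)$-walk in $G$ from $v_a$ to some $w$ with $g_x(w)=2$. The nonempty sets $N(v_a)$ and $N(w)$ are disjoint, as $G$ has no closed $\ell$-walk. Since $T(v_a)=T(w)=\{x\}$, both are also disjoint from $N(y)$ for every $y\in X\setminus\{x\}$. Replacing $x$ by $v_a$ and $w$ would enlarge $X$, contrary to its choice.

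Hence $\sum_a g_x(v_a)\le1$ for each $x\in X$, and
$$2(\ell-2)\le\sum_{x\in X}\sum_a g_x(v_a)\le|X|\le\ell-1 .$$
This contradicts $\ell\ge5$. ∎

## References

1. R. Bourneuf, R. Steiner, S. Thomassé and Y. Wigderson, *Asymmetric homomorphism thresholds for graphs of large odd girth*, arXiv:2609.25390.
2. O. Ebsen and M. Schacht, *Homomorphism thresholds for odd cycles*, Combinatorica 40 (2020), 39–62; arXiv:1712.07026.
3. L. Gishboliner, E. Hurley and Y. Wigderson, *Asymmetric results about graph homomorphisms*, arXiv:2502.20278.
4. A. Gyárfás, T. Jensen and M. Stiebitz, *On graphs with strongly independent color-classes*, J. Graph Theory 46 (2004), 1–14.
5. X. Huang and H. Liu, *Minimum-degree thresholds beyond bounded colourability*, arXiv:2610.39759.
6. X. Huang, H. Liu, M. Rong and Z. Xu, *Interpolating chromatic and homomorphism thresholds*, arXiv:2502.09576.
7. S. Letzter and R. Snyder, *The homomorphism threshold of $\{C_3,C_5\}$-free graphs*, J. Graph Theory 90 (2019), 83–106.
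8. T. Łuczak, *On the structure of triangle-free graphs of large minimum degree*, Combinatorica 26 (2006), 489–493.
9. M. Sankar, *Homotopy and the homomorphism threshold of odd cycles*, arXiv:2206.07525.
10. G. Simonyi and G. Tardos, *Local chromatic number, Ky Fan's theorem, and circular colorings*, Combinatorica 26 (2006), 587–626.
11. C. Thomassen, *On the chromatic number of pentagon-free graphs of large minimum degree*, Combinatorica 27 (2007), 241–243.
12. J. Wang, S. Wang and Z. Xu, *The homomorphism threshold of odd cycle $C_{2k-1}$ is below $\frac1{2k-1}$*, arXiv:2609.20237.

**Further attribution.** Lemma 4 is a weighted form of the device of recording truncated distances to given sets. That device underlies the universal graphs for wide colourings [4, 10] and the use of generalised Mycielskians in [3]. Greedy removal of neighbourhoods, as in Step 1, is standard; compare [3].
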